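# A short proof of the optimal trade-off between tree-width and dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Rehs and Scheele proved that every set of $n$ points in $\mathbb R^d$ has a bounded-degree spanner of tree-width at most $k$ and dilation $O(n/k^{d/(d-1)})$, computable in time $O(n^2\log n)$. The existing proofs rest on the Le–Than separator theorem for greedy spanners. We give a short proof from first principles that uses no separator theorem. We cut the point set recursively by axis-parallel hyperplanes that cross few edges, with no requirement of balance. The cost does not accumulate along the recursion, because a box has only $2d$ faces. We also give a short proof of the matching lower bound.

## 1. Introduction

Fix $d\ge2$. All implicit constants depend only on $d$, and running times refer to the real RAM. In a graph $G$ on a finite set $P\subset\mathbb R^d$, an edge $pq$ has its Euclidean length $|pq|$, and $d_G$ denotes shortest-path distance. The *dilation* of $G$ is $\max_{p\ne q}d_G(p,q)/|pq|$.

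A *tree decomposition* of $G$ assigns a *bag* of vertices to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The *tree-width* of $G$ is at most $k$ if there is such a decomposition with bags of size at most $k+1$.

We reprove the main theorem of Buchin, Rehs and Scheele [6] and its matching lower bound.

**Theorem 1** ([6, Theorem 1]). *Let $P\subset\mathbb R^d$ have $n$ points, and let $k$ be an integer with $1\le k\le n^{1-1/d}$. In time $O(n^2\log n)$ one can compute a graph on $P$ with tree-width at most $k$, maximum degree $O(1)$ and dilation $O(n/k^{d/(d-1)})$.*

**Theorem 2** ([6, Theorem 2]). *For all integers $n\ge2$ and $k\ge1$, there is a set of $n$ points in $\mathbb R^d$ on which every graph of tree-width at most $k$ has dilation $\Omega(n/k^{d/(d-1)})$.*

### Previous proofs

The proof of Theorem 1 in [6] splits a minimum spanning tree into small subtrees, an approach also used by Aronov et al. [1]. It prunes the subtrees and joins their boundary points by a greedy spanner. The tree-width bound comes from two theorems. Le and Than [10] showed that subgraphs of greedy spanners have small balanced separators, and Dvořák and Norin [9] showed that such separators imply small tree-width.

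A 2026 sequel [7] obtains the same dilation for path-width. It replaces the Dvořák–Norin theorem by a standard recursion on balanced separators. Making that replacement in [6] gives the simplest earlier proof for general $d$ that I know. Its geometric core is still the Le–Than theorem. The proof of that theorem establishes a packing property of greedy spanners, finds a ball that splits the points in a balanced way, perturbs its radius randomly, and counts the cut edges scale by scale.

### What is new

The contribution is the proof; the bounds are those of [6].

1. **No balanced separators.** Lemmas 4 and 5 build a tree decomposition directly from unbalanced hyperplane cuts. They replace both the separator theorem and the passage from separators to tree-width.
2. **No partition into subtrees.** The representatives are one residue class of depths in the spanning tree. One path argument replaces the three tree-splitting lemmas and the three-case dilation analysis of [6].
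3. **No imported results.** We assume only sorting and Prim's algorithm. In particular, we prove the degree and time bounds directly, whereas [6] cites them, including the fast greedy-spanner algorithm of [5].

Our proof of Theorem 2 keeps the point set and routing argument of [6], but does not need to construct a grid minor.

Several ingredients are classical. Section 2 is a version of the gap-greedy spanner of Arya and Smid [3], based on the gap property of Chandra, Das, Narasimhan and Soares [8]. Averaging over a random cut is standard and is used with spheres in [10]. Bounding the interface of a box face by face is familiar from Arora's approximation scheme [2]. Taking depths modulo $s$ is Baker's shifting idea [4]. The shape of the final graph, a spanner on few points with trees attached, is that of [6].

## 2. A spanner with gaps

An *arc* is an ordered pair $(p,q)$ of distinct points, with *tail* $p$ and *direction* $(q-p)/|pq|$. Each edge of a graph gives two opposite arcs.

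Partition the unit sphere into $c=O(1)$ parts of diameter at most $1/6$, for example by a fine cubical grid. The *colour* of an arc is the part containing its direction. Opposite arcs have different colours.

If $(a,b)$ and $(p,q)$ have the same colour and $|ab|\le|pq|$, then
$$
|bq|\le |ap|+|pq|-\tfrac56|ab|. \tag{1}
$$
Indeed, if their directions are $u$ and $v$ respectively, then $q-b=(p-a)+(|pq|-|ab|)\,v+|ab|\,(v-u)$, and the triangle inequality applies.

**Lemma 3.** *On any set $R$ of $m$ points one can compute, in time $O(m^2\log m)$, a graph $H$ of dilation at most $2$ in which any two distinct arcs $(a,b)$, $(p,q)$ of the same colour satisfy*
$$
|ap|>\tfrac16\min\{|ab|,|pq|\}. \tag{2}
$$
*In particular, arcs of the same colour have distinct tails, so $H$ has maximum degree at most $c$.*

*Proof.* Say that $(a,b)$ *blocks* $(p,q)$ if they have the same colour and $|ap|\le|ab|/6$. Scan the pairs $\{p,q\}\subseteq R$ by nondecreasing length. Add the edge $pq$ unless an arc already in $H$ blocks $(p,q)$ or $(q,p)$. Then (2) holds by construction.

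We prove $d_H(p,q)\le2|pq|$ by induction on $|pq|$. This is clear if $p=q$ or if $pq$ is an edge. Otherwise, after possibly swapping $p$ and $q$, some arc $(a,b)$ of $H$ of length $\ell\le|pq|$ blocks $(p,q)$. Then $|pa|\le\ell/6$, and (1) gives $|bq|\le|pq|-2\ell/3$. Both distances are less than $|pq|$, so
$$
d_H(p,q)\le 2|pa|+\ell+2|bq|\le \tfrac13\ell+\ell+2|pq|-\tfrac43\ell=2|pq|.
$$

Sorting the pairs takes time $O(m^2\log m)$. For each point and colour, keep one bit saying whether arcs with that tail and colour are blocked. Testing a pair takes constant time. Each of the at most $cm$ insertions updates the bits in time $O(m)$. ∎

## 3. Tree-width from unbalanced cuts

Let $H$ be a graph satisfying (2) on a set $R$ of $m$ points, and put
$$
K=24cd\,m^{1-1/d}.
$$
A *cut* is a hyperplane that is perpendicular to a coordinate axis and contains no point of $R$.

**Lemma 4.** *For every $X\subseteq R$ with $|X|\ge2$, some cut has points of $X$ on both sides and is crossed by at most $K$ arcs of $H$ with tail in $X$.*

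The other ends of these arcs need not lie in $X$. This matters in Lemma 5.

*Proof.* Take a longest side of the axis-parallel bounding box of $X$, and let $L$ be its length. Choose the hyperplane perpendicular to this side through a uniformly random point of it. Almost surely this is a cut with points of $X$ on both sides. An arc of length $\ell$ crosses it with probability at most $\ell/L$.

Fix a colour. At most $m$ arcs of this colour have their tail in $X$. List them by length, $\ell_1\ge\ell_2\ge\cdots$.

For $j\ge2$, let $g\ge1$ be the largest integer less than $j^{1/d}$, so that $j^{1/d}\le g+1\le2g$. Cover $X$ by $g^d<j$ cubes of side $L/g$. Two of the first $j$ tails lie in the same cube, so they are at distance at most $dL/g$. By (2), their distance exceeds $\ell_j/6$. Hence
$$
\ell_j/L\le 6d/g\le 12d\,j^{-1/d}.
$$
So the $j$th arc crosses the hyperplane with probability at most $12d\,j^{-1/d}$. This bound holds trivially for $j=1$ as well.

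Summing over all colours, the expected number of crossing arcs with tail in $X$ is at most
$$
12cd\sum_{j=1}^m j^{-1/d}\le12cd\int_0^m x^{-1/d}\,dx\le K,
$$
since $d\ge2$. Some cut therefore meets the bound. ∎

**Lemma 5.** *The tree-width of $H$ is at most $4dK=Cm^{1-1/d}$, where $C=96cd^2$.*

*Proof.* Split $R$ recursively by Lemma 4 until only single points remain. This gives a binary tree whose nodes are subsets of $R$. Write $h_A$ for the cut used at an inner node $A$. For any node $X$, let $\partial X$ be the set of points of $X$ with a neighbour outside $X$. We claim that
$$
|\partial X|\le 2dK. \tag{3}
$$

The set $X$ is the intersection of $R$ with a family of half-spaces, one bounded by $h_A$ for each proper ancestor $A$ of $X$. These half-spaces have only $2d$ possible orientations, and those with the same orientation are nested. So at most $2d$ of them already define $X$.

Every arc from $X$ to $R\setminus X$ therefore crosses $h_A$ for one of these at most $2d$ ancestors $A$. Its tail lies in $X\subseteq A$, so by Lemma 4 each such ancestor accounts for at most $K$ arcs. This proves (3).

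Give each leaf $\{x\}$ the bag $\{x\}$, and give each inner node with children $Y,Z$ the bag $\partial Y\cup\partial Z$. By (3), every bag has at most $4dK$ points. Every edge lies in the bag of the node at which its ends are separated.

Finally, fix $x\in R$, and let $\{x\}=X_0\subset X_1\subset\cdots$ be the nodes containing $x$. Let $X_i$ be the first of them that contains all neighbours of $x$. Then $x\in\partial X_j$ exactly when $j<i$. So $x$ lies in exactly the bags of $X_0,\dots,X_i$, and these nodes form a path. ∎

## 4. Proof of Theorem 1

Put $s=\lceil n\,(C/k)^{d/(d-1)}\rceil$. Since $k^{d/(d-1)}\le n$, we have $s=O(n/k^{d/(d-1)})$. Construct $G$ in three steps.

1. Compute a Euclidean minimum spanning tree $T$ of $P$ and root it anywhere. Divide $P$ into $s$ classes by depth (number of edges to the root) modulo $s$. Let $R$ be a smallest class, possibly empty.
2. Build the graph $H$ of Lemma 3 on $R$.
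3. Start from $H$, with the points of $P\setminus R$ as isolated vertices. Scan the edges of $T$ by nondecreasing length, and add each edge that joins two different components of the current graph. Call the result $G$.

**Time.** Prim's algorithm finds $T$ in time $O(n^2)$. Step 2 takes time $O(n^2\log n)$. Step 3 takes time $O(n^2)$, even if we relabel the components after every insertion.

**Degree.** Suppose that $T$ has distinct arcs $(p,b)$ and $(p,q)$ of the same colour, with $|pb|\le|pq|$. Then (1) with $a=p$ gives $|bq|<|pq|$. Replacing $pq$ by $bq$ gives a shorter spanning tree, which is impossible. Thus $T$ has maximum degree at most $c$, and $G\subseteq T\cup H$ has maximum degree at most $2c$.

**Tree-width.** We have $|R|\le n/s\le(k/C)^{d/(d-1)}$, so $H$ has tree-width at most $k$ by Lemma 5. Joining two components by an edge $uv$ preserves this bound, because $k\ge1$: link a bag containing $u$ to a bag containing $v$ through a new bag $\{u,v\}$.

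**Dilation.** A path in $T$ climbs to its highest vertex and then descends. The depths along each of these two parts are consecutive, and any $s$ consecutive depths include the residue defining $R$. Hence
$$
\text{every path in $T$ that avoids $R$ has fewer than $2s$ vertices.} \tag{4}
$$

Fix distinct $p,q\in P$ and put $r=|pq|$. Call an edge of $T$ *short* if its length is at most $r$. Every edge on the path from $p$ to $q$ in $T$ is short, since otherwise exchanging it for $pq$ would shorten $T$.

Once Step 3 has scanned all short edges, the two ends of every short edge are connected, and hence so are $p$ and $q$. Thus $G$ contains a path $\pi$ from $p$ to $q$ made of short edges and edges of $H$. Every edge of $\pi$ with an end outside $R$ is a short edge of $T$.

If $\pi$ avoids $R$, then (4) shows that its length is at most $2sr$. Otherwise, let $a$ and $b$ be its first and last vertices in $R$. Apply (4) to the part of $\pi$ before $a$ and to the part after $b$. This gives $d_G(p,a)\le2sr$ and $d_G(b,q)\le2sr$. By the triangle inequality $|ab|\le(4s+1)r$, so
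$$
d_G(p,q)\le 2sr+d_H(a,b)+2sr\le4sr+2(4s+1)r=(12s+2)\,r.
$$
The dilation of $G$ is therefore at most $12s+2=O(n/k^{d/(d-1)})$. This completes the proof of Theorem 1. ∎

**Remark.** A tree decomposition of $G$ of width at most $k$ can be computed within the same time bound. In Lemma 4, the number of crossing arcs changes only at coordinates of points of $R$. A sweep thus finds a suitable cut in time $O(m\log m)$, and Lemma 5 uses $m-1$ cuts.

## 5. Proof of Theorem 2

This section is independent of the previous ones. The coordinate-by-coordinate routing below is the one used in [6], where it is credited to Korhonen.

Let $h$ be the least positive integer with $h^{d-1}>2d(k+1)$, so that $h^d=O(k^{d/(d-1)})$. Put $M=\lfloor n/(dh^d)\rfloor$. It suffices to force dilation at least $\max\{1,M\}$, since this is at least $n/(2dh^d)$. Dilation is always at least $1$, so assume $M\ge1$.

**The point set.** Let $W=\{0,M,\dots,(h-1)M\}^d$. A *row* is an axis-parallel segment of length $(h-1)M$ containing $h$ points of $W$. There are $h^{d-1}$ rows in each of the $d$ directions. Together they contain at most $dh^dM\le n$ integer points. Let $P$ consist of these integer points, padded with arbitrary further points to size $n$.

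Suppose that a graph $G$ on $P$ has dilation less than $M$ and tree-width at most $k$.

Consecutive integer points of a row $\lambda$ are joined in $G$ by a path of length less than $M$. Such a path stays at distance less than $M/2$ from $\lambda$. The union $G_\lambda$ of these paths is connected and contains $W\cap\lambda$. Distinct parallel rows are at distance at least $M$, so their graphs $G_\lambda$ are vertex-disjoint.

**Claim.** *For every set $S$ of at most $k+1$ vertices, some component of $G-S$ contains more than half of $W$.*

Choose $x,y\in W$ independently and uniformly. Move from $x$ to $y$ by changing coordinates $1,\dots,d$ in turn. The $i$th move follows the row $\lambda_i$ in direction $i$ whose other coordinates are $y_1,\dots,y_{i-1},x_{i+1},\dots,x_d$. This row is uniform among the $h^{d-1}$ rows in that direction.

By disjointness, $S$ meets $G_{\lambda_i}$ with probability at most $(k+1)/h^{d-1}<1/(2d)$. So with probability greater than $1/2$, the set $S$ misses all $d$ graphs $G_{\lambda_i}$, and then $x$ and $y$ lie in one component of $G-S$. If every component contained at most half of $W$, this probability would be at most $1/2$. This proves the claim.

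**Conclusion.** Take a tree decomposition of $G$ with bags $S_u$ of size at most $k+1$. For each node $u$, let $D_u$ be the component of $G-S_u$ given by the claim. Since $D_u$ is connected, the nodes whose bags meet it form a nonempty subtree, and this subtree does not contain $u$. Draw an arrow from $u$ to its neighbour in the direction of that subtree.

A tree has fewer edges than nodes, so two adjacent nodes $u,v$ point at each other. The bags meeting $D_u$ and those meeting $D_v$ then lie on opposite sides of the edge $uv$. So $D_u$ and $D_v$ are disjoint, yet each contains more than half of $W$. This contradiction proves Theorem 2. ∎

## References

1. B. Aronov, M. de Berg, O. Cheong, J. Gudmundsson, H. Haverkort, M. Smid and A. Vigneron. Sparse geometric graphs with small dilation. *Computational Geometry* 40 (2008), 207–219.
2. S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. *Journal of the ACM* 45 (1998), 753–782.
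3. S. Arya and M. Smid. Efficient construction of a bounded-degree spanner with low weight. *Algorithmica* 17 (1997), 33–54.
4. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *Journal of the ACM* 41 (1994), 153–180.
5. P. Bose, P. Carmi, M. Farshi, A. Maheshwari and M. Smid. Computing the greedy spanner in near-quadratic time. *Algorithmica* 58 (2010), 711–729.
6. K. Buchin, C. Rehs and T. Scheele. Geometric spanners of bounded tree-width. *Proc. SoCG 2025*, LIPIcs 332, Article 26. arXiv:2412.06316.
7. K. Buchin, C. Rehs and T. Scheele. On (directed) width-parameters of geometric spanners. arXiv:2609.22082, 2026.
8. B. Chandra, G. Das, G. Narasimhan and J. Soares. New sparseness results on graph spanners. *International Journal of Computational Geometry & Applications* 5 (1995), 125–144.
9. Z. Dvořák and S. Norin. Treewidth of graphs with balanced separations. *Journal of Combinatorial Theory, Series B* 137 (2019), 137–144.
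10. H. Le and C. Than. Greedy spanners in Euclidean spaces admit sublinear separators. *ACM Transactions on Algorithms* 20(3) (2024), Article 23. arXiv:2107.06490.
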